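\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\al{{\alpha}}
\def\be{{\beta}}
\def\ep{{\varepsilon}}
\def\la{{\lambda}}
\def\La{{\Lambda}}
\def\fp{{\mathfrak p}}
\def\pO{{\mathcal O}}
\def\pP{{\mathcal P}}
\def\GL{{\mathrm{GL}}}

\begin{document}

\title[Arithmetic chaos in function fields]
{Arithmetic chaos for continued fractions in real quadratic
function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11J70, 11J61, 11R58, 11E39}

\begin{abstract}
Let $F$ be a finite field and let $L$ be a real quadratic extension
of $F(t)$. McMullen's arithmetic chaos problem, transferred to this
setting, asks for exponentially many periodic continued fractions in
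$L$ with partial quotients of bounded degree. We show that they exist
for every $F$ and every $L$, with a bound that depends on $L$. In the
field of the golden ratio $[t,t,t,\ldots]$, and in every other field
of genus zero, all partial quotients can be taken to be linear.

In characteristic $2$ we obtain a bound that is logarithmic in the
genus, and a constant bound for all but an arbitrarily small
proportion of the fields. The existence of one bound valid for all
fields remains open.

For $F=\mathbb F_2$ we solve the problem for linear partial quotients
completely. There are no such periodic expansions in $L$ if $t$ or
$t+1$ splits. Otherwise the number of those with period at most $\ell$
is $2^{\ell/2+o(\ell)}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite field with $q$ elements. We write
$A=F[t]$, $K=F(t)$ and $K_\infty=F((t^{-1}))$, and we put
$|x|=q^{\deg x}$ for $x\in K_\infty$. Each
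$\al\in K_\infty\setminus K$ has a unique continued fraction expansion
$[a_0,a_1,\ldots]$ with $a_i\in A$ and $\deg a_i\ge1$ for $i\ge1$.
A {\em real quadratic field} is a quadratic extension $L$ of $K$
contained in $K_\infty$. The elements of $L\setminus K$ have
eventually periodic expansions.

McMullen's arithmetic chaos conjecture \cite{Mc2}, as stated in
\cite[Section 1.2]{BK}, concerns ordinary continued fractions. It
predicts that in each real quadratic number field the number of
periodic expansions with partial quotients below an absolute bound
grows exponentially with the period. McMullen proposed the bound $2$.
Wilson \cite{Wi}, McMullen \cite{Mc1} and Mercat \cite{Me} constructed
infinite bounded families in each field; see \cite{KKOS} for recent
counts. Bourgain and Kontorovich observed in \cite{BK} that
exponential growth was not known for any field, even with a bound
depending on the field. The recent preprints \cite{Sh,Zh} announce
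Zaremba's conjecture with a large constant, and through Mercat's
construction they bear on the problem for large bounds. They do not
treat function fields, and we make no use of them.

The problem for function fields was taken up by Malagoli \cite{Ma}.
She asked, in characteristic different from $2$, for infinitely many
inequivalent expansions in each $L$ with partial quotients of
uniformly bounded degree, the expected bound being $1$. She proved
this over several infinite constant fields. Over finite fields she
deduced it from the polynomial form of Zaremba's conjecture, which is
open. To our knowledge, exponential growth has not been proved before
for any $L$ over any finite field.

We prove exponential growth for every $L$ over every finite field, with
a bound depending on $L$; see Theorems \ref{odd} and \ref{even} and
Corollary \ref{genus}. When $L$ has genus zero we obtain the least
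possible bound, namely $1$. This covers the field generated by
$[t,t,t,\ldots]$, which is the counterpart of $\mathbb Q(\sqrt5)$.

If $q$ is even, we come close to the uniform conjecture. The bound $1$
holds as soon as two polynomials $t-c$ fail to split in $L$. By
Corollary \ref{density}, this happens for an asymptotic proportion of
at least $1-(q+1)2^{-q}$ of the fields, and a larger constant bound
brings the proportion as close to $1$ as we wish. We do not obtain one
bound for all fields. This and two other questions are stated at the
end of Section \ref{two}. In Section \ref{binary} we treat $q=2$, where
we determine both the fields that admit the bound $1$ and the exact
rate of growth.

The proofs combine two ideas. The first is that the zeros of an
anisotropic Hermitian form are badly approximable. For complex numbers
this is due to Bosma and Gruenewald \cite{BG} and to Hines \cite{Hi}.
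We apply it to the extension $F(t)/F(t^2)$. In characteristic $2$ the
equation of the form becomes a Riccati equation. Such equations were
used in Diophantine approximation by Osgood \cite{Os}, and for $q=2$
ours expresses a theorem of Baum and Sweet \cite{BS}. The second idea,
which appears in \cite{Mc1}, is that a unit congruent to a scalar
modulo $f$ preserves all sublattices of index $f$ and so gives them
short periods. The new point is that the form stays divisible by $f$ on
about $|f|^{1/2}$ of these sublattices, so that they all inherit the
same bound on their partial quotients. They are counted in
Section \ref{proof}.

\section{Anisotropic forms and bounded partial quotients}

Let $L$ be a real quadratic field. It is separable over $K$, and we
denote its nontrivial automorphism by $z\mapsto z^*$. The integral
closure $\pO_L$ of $A$ in $L$ has unit group $F^*\times\mathbb Z$
(see \cite[Chapter 14]{Ro}). The least positive degree of a unit is
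the {\em regulator} of $L$.

A {\em lattice} is a free $A$-submodule of $L$ of rank $2$. Two elements
$\al,\be\in L\setminus K$ are {\em equivalent} if they lie in one orbit
of $\GL_2(A)$. This means that the lattices $A+A\al$ and $A+A\be$
differ by a factor in $L^*$. The elements $\ep\in L$ with
$\ep(A+A\al)=A+A\al$ form a subgroup of finite index in $\pO_L^*$. The
least positive degree of such an $\ep$ is the {\em length} $\ell(\al)$.
The {\em height} of $\al=[a_0,a_1,\ldots]$ is $\limsup\deg a_i$.

We write $\al_i=[a_i,a_{i+1},\ldots]$ for the complete quotients and
$y_i/x_i$ for the convergents of $\al$, and we put $z_i=y_i-x_i\al$.
We shall use the following classical facts, for which we refer to
\cite{Sc} and \cite[Chapter 1]{Ma}.

\begin{theorem} \label{classical}
Let $\al,\be\in L\setminus K$.

(a) We have $|x_{i+1}|=|a_{i+1}||x_i|$, $|z_i|=|x_{i+1}|^{-1}$ and
$\al_{i+2}=-z_i/z_{i+1}$.

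(b) If $x,y\in A$ are coprime and $0<|x||y-x\al|<1$, then
$(x,y)=c(x_j,y_j)$ for some $j$ and some $c\in F^*$.

(c) The elements $\al$ and $\be$ are equivalent if and only if
$\al_i=c\be_j$ for some $i,j$ and some $c\in F^*$.
\end{theorem}

In particular, height and length depend only on the equivalence class.
The next lemma is also well known. We include a proof that is valid in
all characteristics.

\begin{lemma} \label{period}
A class of length $\ell$ contains a purely periodic continued fraction
whose period has at most $2(q-1)\ell$ terms. If $q=2$, then $\ell$
terms suffice.
\end{lemma}

\begin{proof}
Let $\al$ belong to the class, and let $\ep$ be a unit of degree $\ell$
preserving $A+A\al$. Then $\ep^{-1}z_i=y-x\al$ with $x,y$ coprime. For
$z=y-x\al$ we have $z^*-z=x(\al-\al^*)$. As $|\ep^*|=q^{-\ell}$, it
follows that $|x|=q^\ell|x_i|$ when $i$ is large. By Theorem
\ref{classical}(b), $\ep^{-1}z_i\in F^*z_j$, where
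$\deg x_j=\deg x_i+\ell$. Part (a) now gives
$\deg x_{j+1}=\deg x_{i+1}+\ell$, so that
$\ep^{-1}z_{i+1}\in F^*z_{j+1}$.

Put $k=i+2$ and $r=j-i$. Then $1\le r\le\ell$ and $\al_{k+r}=c\al_k$
with $c\in F^*$. Hence $\al_{k+r+n}=c^{(-1)^n}\al_{k+n}$ for all
$n\ge0$, and $\al_k$ has period $2(q-1)r$. If $q=2$, then $c=1$ and
$\al_k$ has period $r$.
\end{proof}

Let $N_L(m,\ell)$ be the number of classes in $L\setminus K$ of height
at most $m$ and length at most $\ell$. It is finite by the lemma. We set
\[ e_L(m)=\liminf_{\ell\to\infty}\frac{\log_q N_L(m,\ell)}{\ell}. \]
If $e_L(m)>0$, then by the same lemma the number of inequivalent
purely periodic continued fractions in $L$, with partial quotients of
degree at most $m$ and period at most $n$, grows exponentially with
$n$. Our aim is therefore to bound $e_L(m)$ from below.

Put $B=F[t^2]$, and for $x\in K_\infty$ put $\bar x(t)=x(-t)$. Thus
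$\bar x=x$ if $q$ is even. In every characteristic $x\bar x\in B$ for
$x\in A$.

Let $\al\in L\setminus K$ and $\La=A+A\al$. This is a free $B$-module
of rank $4$. Consider a quadratic form $H:\La\to B$ over the ring $B$,
with polar form
\[ \langle z,w\rangle=H(z+w)-H(z)-H(w). \]
We say that $H$ is {\em admissible with exponent $m$} if the following
three conditions hold.

\begin{itemize}
\item[(H1)] $H(z)\ne0$ for $z\ne0$, and the polar form has nonzero
determinant.
\item[(H2)] $H(az)=a\bar aH(z)$ for all $a\in A$ and $z\in\La$.
\item[(H3)] If $z=y-x\al$ with $x,y\in A$ and $|z|\le|x|$, then
$|H(z)|\le q^m|x||z|$.
\end{itemize}

Such a form controls the partial quotients of $\al$ and also those of
many other elements of $L$.

\begin{lemma} \label{sub}
Let $H$ be admissible with exponent $m$, and let $0\ne f\in B$. Suppose
that $z\in\La$ satisfies $H(z)\in fB$, and that the lattice
\[ \La_z=Az+f\La \]
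satisfies $\La/\La_z\cong A/fA$. Then the class of $\La_z$ has height
at most $m$.
\end{lemma}

\begin{proof}
For $a\in A$ and $v\in\La$ we have
\[ H(az+fv)=a\bar aH(z)+f\langle az,v\rangle+f^2H(v)\in fB. \]
By (H1), it follows that
\begin{equation} \label{lower}
|H(w)|\ge|f|\quad\mbox{for all nonzero } w\in\La_z.
\end{equation}

Choose an $A$-basis $w_k=v_k-u_k\al$, $k=1,2$, of $\La_z$, with
$u_k,v_k\in A$. Its determinant $d=u_1v_2-u_2v_1$ lies in $F^*f$. The
class of $\La_z$ is that of $\be=w_2/w_1$. Let $Y/X$ be a convergent of
$\be$ and let $b$ be the next partial quotient. The element
\[ w=Yw_1-Xw_2=w_1(Y-X\be) \]
of $\La_z$ has the form $y-x\al$, where
\[ x=Yu_1-Xu_2=u_1(Y-X\be)+Xd/w_1. \]
If $|X|$ is large, then $|x|=|X||f|/|w_1|$ and $|w|\le|x|$. Hence
\[ |x||w|=|f||X||Y-X\be|=|f|/|b|. \]
Now (H3) and \eqref{lower} give $|b|\le q^m$.
\end{proof}

The following lemma says that these lattices supply exponentially many
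classes. Its proof is a counting argument that does not depend on the
particular form, and we postpone it to Section \ref{proof}.

\begin{lemma} \label{count}
Suppose that some lattice $A+A\al$ in $L$ carries an admissible form
with exponent $m$, and that $\ep+\ep^{-1}\in B\setminus F$ for some
$\ep\in L^*$. Then $e_L(m)\ge1/2$.
\end{lemma}

We apply it first in odd characteristic.

\begin{theorem} \label{odd}
Let $q$ be odd and let $L$ be a real quadratic field.

(a) If $L$ has genus zero, then $e_L(1)\ge1/2$.

(b) If $L$ has any genus and $r$ is its regulator, then
$e_L(r)\ge1/(2r)$.
\end{theorem}

\begin{proof}
In case (a), $L=K(\sqrt D)$ with $D$ monic, squarefree and of degree
$2$. A translation of $t$ changes neither heights nor lengths, so we
may assume that $D=t^2-4\kappa$ with $\kappa\in F^*$. Let $\al$ be the
root of
\[ \al^2-t\al+\kappa=0 \]
with $|\al|<1$. Since $-\bar\al$ is also such a root, $\bar\al=-\al$.

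The set of squares in $F$, including $0$, has $(q+1)/2$ elements. This
number is prime to the characteristic, so the set is not stable under
adding $\kappa$. We can therefore choose $\la\in F$ such that
$\la^2+\kappa$ is not a square. Put $\rho=\la+t/2$, and for
$x,y\in K_\infty$ put
\[ G(x,y)=y\bar y+\rho\bar xy+\bar\rho x\bar y-\kappa x\bar x. \]
For $x,y\in A$ define $H(y-x\al)=G(x,y)$. This is a quadratic form over
$B$ with values in $B$, and it satisfies (H2).

Completing the square, we find
\[ G(x,y)=(y+\bar\rho x)\overline{(y+\bar\rho x)}-\Delta x\bar x,
\qquad \Delta=\la^2+\kappa-t^2/4. \]
The polynomial $\Delta$ is irreducible in $A$ and $\bar\Delta=\Delta$.
Hence $\Delta$ divides each nonzero $a\bar a$, $a\in A$, to an even
power. It follows that $H$ has no nontrivial zero. As $q$ is odd, the
polar form is then nondegenerate, and (H1) holds.

Next, $G(1,\al)=-\al^2+t\al-\kappa=0$. Substituting $y=x\al+z$, we get
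\[ H(z)=z\bar z+(\rho+\bar\al)\bar xz+(\bar\rho+\al)x\bar z. \]
Since $|\rho+\bar\al|=q$, condition (H3) holds with $m=1$. Finally,
$\ep=\al^2/\kappa$ satisfies $\ep+\ep^{-1}=t^2/\kappa-2$. Thus (a)
follows from Lemma \ref{count}.

In case (b), choose a unit of $L$ of degree $r$. Its trace $T\in A$ has
degree $r$, and its norm $\kappa$ lies in $F^*$. The substitution
$t\mapsto T$ defines a continuous embedding
$\phi:K_\infty\to K_\infty$ that multiplies degrees by $r$. It maps
$L_0=K(\sqrt{t^2-4\kappa})$ into $L$, and
\[ \phi([a_0,a_1,\ldots])=[a_0(T),a_1(T),\ldots]. \]
So $\phi$ multiplies heights by $r$ and commutes with taking complete
quotients. By Theorem \ref{classical}(c), it sends inequivalent
elements to inequivalent elements. If a unit $\ep$ preserves $A+A\be$,
then $\phi(\ep)$ preserves $A+A\phi(\be)$, and so
$\ell(\phi(\be))\le r\ell(\be)$. Hence
$N_L(r,r\ell)\ge N_{L_0}(1,\ell)$, and (b) follows from (a).
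\end{proof}

\section{Uniform bounds in characteristic two} \label{two}

In this section $q$ is even. Then $B$ is the ring of squares in $A$. We
shall see that every real quadratic field has admissible forms, so that
no substitution is needed. A prime denotes the derivative with respect
to $t$. This derivation extends uniquely to every separable algebraic
extension of $K$, and on $L$ it agrees with the termwise derivative in
$K_\infty$.

Fix $\la\in F$ such that $X^2+X+\la$ is irreducible over $F$. Let
$P_1,P_2\in A$ be distinct monic irreducible polynomials of odd degree,
let $R=P_1P_2$, and put
\begin{equation} \label{form}
G(x,y)=(Rxy)'+y^2+\la R'^2x^2.
\end{equation}
Note that $G(ax,ay)=a^2G(x,y)$.

\begin{lemma} \label{aniso}
The form $G$ has no nontrivial zero in the completion of $K$ at $P_1$
or at $P_2$.
\end{lemma}

\begin{proof}
We may scale a nontrivial zero so that $x,y$ are integral at $P_i$ and
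not both divisible by $P_i$. Then
\[ G(x,y)\equiv y^2+(R'x)y+\la(R'x)^2 \pmod{P_i}. \]
Here $R'$ is prime to $P_i$. The polynomial $X^2+X+\la$ remains
irreducible over $A/P_iA$, because $\deg P_i$ is odd. Hence
$G(x,y)\not\equiv0$.
\end{proof}

\begin{lemma} \label{zero}
If neither $P_1$ nor $P_2$ splits in $L$, then $G(1,\al)=0$ for some
$\al\in L\setminus K$.
\end{lemma}

\begin{proof}
Let $\theta^2+\theta=\la$ and $M=L(\theta)$. This is the constant
quadratic extension of $L$. It is unramified, and a place of $L$ is
inert in $M$ exactly when its degree is odd. By Hasse's norm theorem, an
element of a global field is a norm from a cyclic extension if it is a
norm at every place (see \cite[\S9.6]{Ta}). Thus an element of $L^*$ is
a norm from $M$ if it has even order at every place of odd degree.

The polynomial $R$ has this property. Its order at each infinite place
of $L$ is $-\deg R$, which is even. If $P_i$ ramifies in $L$, then $R$
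has order $2$ at the place above it. If $P_i$ is inert, then the place
above it has even degree. Hence $R=w_1w_2$, where $w_1,w_2\in M$ are
conjugate over $L$.

Put $u_k=w_k'/w_k$. Second derivatives vanish in characteristic $2$, so
$u_k'=u_k^2$. We also have $u_1+u_2=R'/R$. The conjugate of $\theta$ is
$\theta+1$, and therefore
\[ \al=R\bigl(\theta u_1+(\theta+1)u_2\bigr) \]
lies in $L$. We compute
\begin{eqnarray*}
(R\al)' &=& R^2\bigl(\theta u_1^2+(\theta+1)u_2^2\bigr), \\
\al^2 &=& R^2\bigl(\theta^2u_1^2+(\theta^2+1)u_2^2\bigr).
\end{eqnarray*}
The sum of these is $\la R^2(u_1+u_2)^2=\la R'^2$. So $G(1,\al)=0$, and
$\al\notin K$ by Lemma \ref{aniso}.
\end{proof}

We can now prove the main result in characteristic $2$.

\begin{theorem} \label{even}
Let $q$ be even and let $L$ be a real quadratic field. Let $P_1,P_2$ be
distinct monic irreducible polynomials of odd degree that do not split
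in $L$. Then
\[ e_L(\deg P_1+\deg P_2-1)\ge1/2. \]
In particular, $e_L(1)\ge1/2$ if two of the polynomials $t-c$,
$c\in F$, do not split in $L$.
\end{theorem}

\begin{proof}
Take $\al$ from Lemma \ref{zero}, and define $H(y-x\al)=G(x,y)$ for
$x,y\in A$. The derivation is $B$-linear and maps $A$ into $B$. Hence
$H$ is a quadratic form over $B$ with values in $B$. It satisfies (H2),
and it has no nontrivial zero by Lemma \ref{aniso}. Its polar form is
\[ \langle y-x\al,\,v-u\al\rangle=\bigl(R(xv+uy)\bigr)'. \]
If $(x,y)\ne(0,0)$, choose $u,v$ with $a=R(xv+uy)\ne0$. Multiplying
$u,v$ by $t$ replaces $a$ by $ta$, and $a'$ and $(ta)'=a+ta'$ cannot
both vanish. So the polar form is nondegenerate and (H1) holds.

Substituting $y=x\al+z$ and using $G(1,\al)=0$, we get
\[ H(z)=(Rxz)'+z^2. \]
Differentiation lowers the degree, so (H3) holds with $m=\deg R-1$.

Finally, let $\eta$ be a nonconstant unit of $\pO_L$. Then $\eta/\eta^*$
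is a nonconstant unit of norm $1$. For its square $\ep$, the element
$\ep+\ep^{-1}$ is the square of a nonconstant polynomial and so lies in
$B\setminus F$. Now apply Lemma \ref{count}.
\end{proof}

The theorem applies to every field, and with polynomials of small
degree.

\begin{corollary} \label{genus}
Let $q$ be even and let $L$ be a real quadratic field of genus $g$.
Then $e_L(m)\ge1/2$ for some $m\le4\log_q(2g+2)+3$. If $g=0$, then
$e_L(1)\ge1/2$.
\end{corollary}

\begin{proof}
Let $d$ be the least positive odd integer with $q^d>(2g+2)^2$. Suppose
that at most one monic irreducible polynomial of degree dividing $d$
fails to split in $L$. Then the curve with function field $L$ has at
least $2(q^d+1-d)$ points over the field with $q^d$ elements. By Weil's
theorem \cite[Chapter 5]{Ro} it has at most $q^d+1+2gq^{d/2}$ such
points. Since $2d-1\le2q^{d/2}$, we obtain $q^d\le(2g+2)q^{d/2}$, a
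contradiction. So Theorem \ref{even} gives $e_L(2d-1)\ge1/2$, and
$d\le2\log_q(2g+2)+2$.

If $g=0$, the curve has $q+1$ points over $F$, two of them at infinity.
Hence at most $q/2-1$ of the polynomials $t-c$ split, and at least two
do not.
\end{proof}

For most fields a constant bound is enough.

\begin{corollary} \label{density}
Let $q$ be even, let $d$ be a positive odd integer, and let $s$ be the
number of monic irreducible polynomials of odd degree at most $d$. As
$g\to\infty$, the proportion of real quadratic fields of genus $g$ with
$e_L(2d-1)\ge1/2$ is at least
\[ 1-(s+1)2^{-s}-o(1). \]
For $d=1$ we have $s=q$.
\end{corollary}

\begin{proof}
By class field theory \cite{Ta}, the real quadratic fields correspond
to the primitive Dirichlet characters $\chi$ of $A$ of order $2$. (These
are trivial on $F^*$, which has odd order.) The conductor has degree
$2g+2$, and a monic irreducible $P$ splits exactly when $\chi(P)=1$.
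A unit congruent to $1$ modulo $P^{2k}$, $k\ge0$, is a square modulo
$P^{2k+1}$. Hence the conductor is a square $h^2$, with $h$ monic.

The squares in $A/h^2A$ form the subring $B/h^2B$. It follows that there
are $|h|$ characters modulo $h^2$ with $\chi^2=1$, and that a polynomial
$u$ is a square modulo $h^2$ exactly when $h^2$ divides $u'$. For $u$
prime to $h$, orthogonality and M\"obius inversion give
\begin{equation} \label{charsum}
\sum_{\chi}\chi(u)=\sum_{k\mid h,\ k^2\mid u'}\mu(h/k)\,|k|.
\end{equation}
Here $\chi$ runs over the quadratic characters of conductor $h^2$, and
$k$ is monic. For $u=1$ the sum equals $\#(A/hA)^*$, which tends to
infinity with $\deg h$. For a fixed nonconstant squarefree $u$ it is
bounded independently of $h$, because $u'\ne0$.

Let $\pP$ be the set of the $s$ polynomials in the statement. Apply
\eqref{charsum} to all products of distinct members of $\pP$ that do not
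divide $h$. We see that the signs $\chi(P)$, for $P\in\pP$ with
$P\nmid h$, become independent and equidistributed as
$\deg h\to\infty$, uniformly in $h$.

Consider the proportion of the characters for which at most one member
of $\pP$ fails to split. Up to $o(1)$, it is $(s+1)2^{-s}$ if no member
divides $h$, it is $2^{1-s}$ if exactly one does, and it is $0$
otherwise. Theorem \ref{even} applies to all the remaining fields.
\end{proof}

Our method leaves the following questions open.
\vskip 2mm

\noindent{\bf Problem 1}\quad For even $q$, is there one $m$ such that
$e_L(m)>0$ for all $L$? By Theorem \ref{even}, the remaining difficulty
lies in the fields where all but at most one of the primes of small odd
degree split.
\vskip 2mm

\noindent{\bf Problem 2}\quad For odd $q$, is there one $m$ such that
$e_L(m)>0$ for a positive proportion of the fields of each large genus?
\vskip 2mm

\noindent{\bf Problem 3}\quad For $q\ge3$, determine $e_L(1)$ when $L$
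is generated by $[t,t,t,\ldots]$.

\section{Proof of Lemma \ref{count}} \label{proof}

The characteristic is again arbitrary. Let $H$ be the given admissible
form on $\La=A+A\al$. The element $\ep$ is a nonconstant unit of
$\pO_L$, so some power $\eta$ of $\ep$ satisfies $\eta\La=\La$ and
$\deg\eta>0$. Its trace $\tau=\eta+\eta^{-1}$ is a polynomial in
$\ep+\ep^{-1}$. Thus $\tau\in B$, and $\deg\tau=\deg\eta$.

Define $U_n\in B$ by
\[ U_0=0,\qquad U_1=1,\qquad U_{n+1}=\tau U_n-U_{n-1}. \]
For $n\ge1$ we have $\deg U_n=(n-1)\deg\eta$ and, by induction,
\begin{equation} \label{power}
\eta^{\pm n}=U_n\eta^{\pm1}-U_{n-1}.
\end{equation}

For $z\in\La$, let $Q(z)\in A$ be the determinant of the pair
$z,\eta z$ in the basis $1,\al$. This is a binary quadratic form over
$A$. It is nonzero because $\eta\notin K$. For nonzero $f\in B$ we put
\[ \|f\|=\#(B/fB)=q^{(\deg f)/2}. \]
Call a monic prime $\fp$ of $B$ {\em exceptional} if $\|\fp\|<18$, or if
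$\fp$ divides the determinant of the polar form of $H$, or if some prime
factor of $\fp$ in $A$ divides all coefficients of $Q$. There are
finitely many exceptional primes.

The recurrence for $U_n$ is reversible, so the sequence is purely
periodic modulo their product. Let $n_0$ be a period. We take
$n\equiv1\pmod{n_0}$ and put $f=U_n$. Then $f$ is congruent to $1$
modulo every exceptional prime.

Call a residue class $z\in\La/f\La$ {\em good} if $H(z)\in fB$ and $Q(z)$
is prime to $f$. We claim that the number of good classes is at least
\begin{equation} \label{good}
2^{-\omega(f)}\|f\|^3,
\end{equation}
where $\omega(f)$ is the number of monic primes of $B$ dividing $f$.

By the Chinese remainder theorem it is enough to prove this with $f$
replaced by a power $\fp^k$ of a prime that is not exceptional. Put
$s=\|\fp\|$. The space $V=\La/\fp\La$ has dimension $4$ over the field
$B/\fp B$, and $H$ induces on it a quadratic form with nondegenerate
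polar form. Such a form has $s^3\pm(s^2-s)$ zeros, in any
characteristic (see \cite[Chapter 6, \S2]{LN}).

There are at most two monic primes $P$ of $A$ dividing $\fp$. For each
of them $Q$ is a nonzero binary form modulo $P$, so its zeros lie on at
most two lines of $\La/P\La$. Hence the vectors $z\in V$ for which $Q(z)$
is not prime to $\fp$ lie in at most four hyperplanes of $V$. The form
$H$ does not vanish identically on a hyperplane, since a subspace on
which it vanishes has dimension at most $2$. It therefore has at most
$2s^2$ zeros on each hyperplane. So the number of good classes modulo
$\fp$ is at least
\[ s^3-s^2-8s^2\ge s^3/2. \]

A good $z$ is nonzero in $V$, and so $\langle z,\cdot\rangle$ is a
nonzero linear form on $V$. For $j\ge1$ we have
\[ H(z+\fp^jv)\equiv H(z)+\fp^j\langle z,v\rangle \pmod{\fp^{j+1}}. \]
Thus each good class modulo $\fp^j$ has exactly $s^3$ good lifts modulo
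$\fp^{j+1}$. This proves the claim.

To a good class $z$ we attach the lattice $\La_z=Az+f\La$. Since $Q(z)$
is prime to $f$, the elements $z,\eta z$ form a basis of $\La/f\La$ over
$A/fA$. Consequently both $\La/\La_z$ and $\La_z/f\La$ are isomorphic to
$A/fA$, and
\begin{equation} \label{recover}
\La_z+\eta\La_z=\La.
\end{equation}
By Lemma \ref{sub}, the class of $\La_z$ has height at most $m$. By
\eqref{power}, the units $\eta^{\pm n}$ act on $\La/f\La$ as scalars, so
$\eta^n\La_z=\La_z$. Hence this class has length at most $n\deg\eta$.

It remains to bound the number of good $z$ that give the same class.
A given lattice $\La_z$ arises from at most
$\#(\La_z/f\La)=\|f\|^2$ of them. Suppose next that
$\La_w=\gamma\La_z$, with $z,w$ good and $\gamma\in L^*$. Then
\eqref{recover} gives $\gamma\La=\La$. The group of all $\gamma$ with
$\gamma\La=\La$ contains the group generated by $\eta$ with some finite
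index $c$. As $\eta^n$ fixes $\La_z$, at most $cn$ of our lattices lie
in one class. Together with \eqref{good}, this gives
\[ N_L(m,n\deg\eta)\ge\frac{2^{-\omega(f)}\|f\|}{cn}
=\frac{2^{-\omega(f)}}{cn}\,q^{(n-1)(\deg\eta)/2}. \]

There are only finitely many primes of each degree, so
$\omega(f)=o(n)$. For a large $\ell$, take the largest
$n\equiv1\pmod{n_0}$ with $n\deg\eta\le\ell$. We obtain
$N_L(m,\ell)\ge q^{\ell/2-o(\ell)}$, which is the assertion of the
lemma. \qed

\section{Linear partial quotients over the field with two elements}
\label{binary}

Let $q=2$. The linear polynomials are $t$ and $t+1$, so the alphabet has
two letters, as in McMullen's original question. We take $R=t^2+t$ and
$\la=1$ in \eqref{form}. Then $R'=1$ and
\[ G(x,y)=(Rxy)'+x^2+y^2. \]
The following is a form of one direction of the theorem of Baum and
Sweet \cite{BS}.

\begin{proposition} \label{BaumSweet}
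Let $\al=[a_0,a_1,\ldots]$ with all $a_i\in\{t,t+1\}$. Then
$G(x_i,y_i)=1$ for all $i\ge0$, and $G(1,\al)=0$.
\end{proposition}

\begin{proof}
For $a=t$ and $a=t+1$ we have $(Ra)'=a^2$, and so $G(x,y+ax)=G(x,y)$.
Also $G$ is symmetric in $x$ and $y$. Hence $G$ is invariant under the
matrices
\[ M_a=\left[\begin{array}{cc} a & 1 \\ 1 & 0 \end{array}\right],
\qquad a\in\{t,t+1\}. \]
The first column of $M_{a_0}\cdots M_{a_i}$ has entries $y_i,x_i$. Thus
$G(x_i,y_i)=G(0,1)=1$. Dividing by $x_i^2$ and letting $i\to\infty$, we
get $G(1,\al)=0$.
\end{proof}

We can now show that for $q=2$ and linear partial quotients, both the
hypothesis and the constant $1/2$ in Theorem \ref{even} are sharp.

\begin{theorem} \label{sharp}
Let $q=2$ and let $L$ be a real quadratic field.

(a) If $t$ or $t+1$ splits in $L$, then $L$ has no element of height $1$.

(b) Otherwise $N_L(1,\ell)=2^{\ell/2+o(\ell)}$. The same estimate holds
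for the number of purely periodic continued fractions in $L$ with linear
partial quotients and period at most $\ell$.
\end{theorem}

\begin{proof}
Suppose that $L$ has an element of height $1$. Proposition
\ref{BaumSweet}, applied to one of its complete quotients, shows that
$G$ has a nontrivial zero in $L$. If $t$ or $t+1$ splits, then $L$
embeds over $K$ in the corresponding completion of $K$, and the
embedding commutes with the derivation. This contradicts Lemma
\ref{aniso} and proves (a).

The lower bounds in (b) follow from Theorem \ref{even} and Lemma
\ref{period}. By the same lemma, both upper bounds follow if we show that
$L$ contains at most $2^{r/2+o(r)}$ elements
\[ \al=[\overline{a_0,\ldots,a_{r-1}}],\qquad a_i\in\{t,t+1\}. \]
Write
\[ M_{a_0}\cdots M_{a_{r-1}}=
\left[\begin{array}{cc} y & v \\ x & u \end{array}\right]. \]
Then $\deg y=r$ and $\deg x=r-1$. The pair $(x,y)$ determines $\al$,
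because $y/x=[a_0,\ldots,a_{r-1}]$. The eigenvalue $x\al+u$ of this
matrix is a unit of $\pO_L$ of degree $r$. There is at most one such
unit, as $\pO_L^*$ is infinite cyclic. So the trace $\tau=y+u$ depends
only on $L$ and $r$.

We first count the possible $x$. From $x\al^2+\tau\al+v=0$ we get
$\al+\al^*=\tau/x$. Conjugation commutes with the derivation, so
$G(1,\al)=G(1,\al^*)=0$. Adding these equations and multiplying by
$x^2$, we obtain
\[ (R\tau x)'=\tau^2. \]
If $x$ and $\tilde x$ both satisfy this equation, then
$R\tau(x+\tilde x)$ is a square. Hence $x+\tilde x=bc^2$, where $b$ is
the product of the primes dividing $R\tau$ to an odd power, and $c\in A$
has degree less than $r/2$. So there are at most $2^{r/2+1}$
possibilities for $x$.

We now fix $x$ and count the possible $y$. This step is a variant of a
result of Blackburn \cite{Bl}. If $G(x,y)=G(x,\tilde y)=1$, then the
rational function
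\[ w=\frac{y+\tilde y}{Rx} \]
satisfies $w'=w^2$ and vanishes at infinity. The differential equation
forces every pole of $w$ to be simple with residue $1$. Hence $w=k'/k$
for a squarefree divisor $k$ of $Rx$. The number of prime factors of $Rx$
is $o(r)$, uniformly in $x$. So there are at most $2^{o(r)}$
possibilities for $y$, and the proof is complete.
\end{proof}

\begin{remark}
In the field generated by $[\overline t]$, the prime $t$ ramifies and
$t+1$ is inert, so part (b) applies. A short periodic expansion in this
field, other than $[\overline t]$, is
\[ [\overline{t,\,t+1,\,t+1,\,t+1,\,t+1}]. \]
Indeed, $M_tM_{t+1}^4$ and $M_t^5$ both have determinant $1$ and trace
$t^5+t^3+t$. In the other direction, part (a) shows that the bound $1$,
which is expected in odd characteristic, fails over $\mathbb F_2$. For
example, $t$ splits in the real quadratic field defined by
$Y^2+Y=t/(t^2+t+1)$.
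\end{remark}

\end{document}
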